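\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\AA}{\mathbb{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{theoremb}{Theorem}
\renewcommand{\thetheoremb}{B}

\begin{document}
\title{Distance between algebraic numbers and rationals:\\
boundary points and higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_{d,1}$ be the set of pairs $(u,v)$ such that
$|\xi-\alpha|\gg H(\xi)^{-u}H(\alpha)^{-v}$ for all real algebraic $\xi$
of degree $d$ and all rational $\alpha$. Using the abc-conjecture,
Badziahin showed that the segment $u=10-3v$, $2\le v\le3$, lies on the
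boundary of $D_{3,1}$. He left open which of its points belong to the set.
We prove unconditionally that no point with $2\le v<5/2$ does. In
particular, infinitely many cubic irrationals $\xi$ have a partial
quotient $\gg H(\xi)^4\log H(\xi)$. The range $v<5/2$ cannot be enlarged
without disproving the original form of Hall's conjecture. We also carry
both halves of Badziahin's theorem to higher degrees. The abc inequality
for algebraic numbers of bounded degree implies
$(2d-2+\epsilon,\,2d/3+\epsilon)\in D_{d,1}$ for all $d\ge3$.
Unconditionally, for odd $d\ge3$ every point of $D_{d,1}$ satisfies
$u+dv\ge4d-2$.
\end{abstract}

{\footnotesize{\em Keywords}: approximation to algebraic numbers,
Liouville inequality, Hall conjecture, Thue equations.

Math Subject Classification 2020: 11J68, 11D59, 11B39}

\section{Introduction}

Let $\AA_d$ be the set of real algebraic numbers of degree $d$. We write
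$H(P)$ for the largest absolute value of the coefficients of a polynomial
$P$, and $H(\xi)$ for the height of the minimal polynomial of $\xi$ over
$\ZZ$. Thus $H(p/q)=\max\{|p|,|q|\}$ for a reduced fraction. The constants
implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ may depend on $d$, $u$,
$v$ and $\epsilon$.

Badziahin~\cite{bad} introduced the set $D_{d,1}$ of all pairs $(u,v)$ of
positive numbers such that
$$
|\xi-\alpha|\gg H(\xi)^{-u}H(\alpha)^{-v}\qquad
\mbox{for all }\xi\in\AA_d,\ \alpha\in\QQ .
$$
This set is convex and is stable under increasing either coordinate.
Liouville's inequality says that $(1,d)\in D_{d,1}$, and Dirichlet's
theorem forces $v\ge2$. The question is what happens for $2\le v<d$. For
cubic numbers the following is proved in \cite[Theorems 2 and 4]{bad}.

\begin{theoremb}\label{thB}
The abc-conjecture implies that $(u,v)\in D_{3,1}$ whenever $2<v\le3$ and
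$u>10-3v$. Unconditionally, every $(u,v)\in D_{3,1}$ with $2\le v\le3$
satisfies $u\ge10-3v$.
\end{theoremb}

Proofs of the abc-conjecture were released in December 2026; see~\cite{oai}
and the account of two formalised proofs in \cite[Section 1.3]{chu}. They
remove the hypothesis from Theorem~\ref{thB}, but say nothing about the
boundary points. Bugeaud \cite[Theorem 1.4]{bug26} collects what else is
known about these sets, including results of Dubickas~\cite{dub}. For
$d=3$ that summary contains no improvement of Theorem~\ref{thB}. For
general $d$, a construction of Bugeaud and Dujella~\cite{bd} gives the
necessary condition
\begin{equation}\label{bdline}
u+2v\ge2d+1,
\end{equation}
see \cite[Section 4]{bug26}.

Our first result makes the inequality in the second part of
Theorem~\ref{thB} strict on half of the boundary segment.

\begin{theorem}\label{th1}
If $(u,v)\in D_{3,1}$ and $2\le v<5/2$, then $u>10-3v$. More precisely,
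there is a sequence of pairs $(\xi,\alpha)\in\AA_3\times\QQ$ with
$H(\xi)\to\infty$ such that, for every $2\le v<5/2$,
\begin{equation}\label{th1eq}
|\xi-\alpha|\ll
\frac{1}{H(\xi)^{10-3v}\,H(\alpha)^{v}\,(\log H(\xi))^{5-2v}}.
\end{equation}
\end{theorem}

In particular $(4,2)\notin D_{3,1}$. By~\eqref{th1eq} with $v=2$ and
Legendre's theorem, these numbers $\xi$ have a partial quotient
$\gg H(\xi)^4\log H(\xi)$.

The threshold $5/2$ is tied to the conjecture of Hall~\cite{hall} in its
original form, which has no $\epsilon$ in the exponent.

\begin{conjecture}[Hall, 1971]\label{hall}
All integers $x,y$ with $x^3\ne y^2$ satisfy $|x^3-y^2|\gg|x|^{1/2}$.
\end{conjecture}

This form is generally expected to be false, but to our knowledge it has
not been disproved. The family of Danilov~\cite{dan}, see also
Elkies~\cite{elk}, only reaches $|x^3-y^2|\asymp x^{1/2}$. The next
statement is the endpoint version of the part of \cite[Theorem 3]{bad}
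that concerns Hall's conjecture.

\begin{theorem}\label{th2}
Conjecture~\ref{hall} implies that $(10-3v,v)\in D_{3,1}$ for all
$5/2\le v\le3$.
\end{theorem}

One would like to prove that, for $v<3$, the set $D_{3,1}$ is given exactly
by $v>2$ and $u>10-3v$. We fall short of this on two pieces of the
boundary. The first is the segment $u=10-3v$, $5/2\le v<3$. By
Theorem~\ref{th2}, excluding any one of its points would disprove
Conjecture~\ref{hall}. The second is the ray $v=2$, $u>4$. It would be
excluded by a single cubic irrational with unbounded partial quotients,
but no such number is known.

We now turn to higher degrees. It is pointed out in~\cite{bad} that the
standard route from abc to Roth's theorem does not give a polynomial
dependence on $H(\xi)$. Hence it gives no point of $D_{d,1}$ with $v<d$. We
obtain such points from the abc inequality for algebraic numbers of
bounded degree, which is the case of $\mathbb P^1\setminus\{0,1,\infty\}$
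in Vojta's conjecture~\cite{voj}. Below, $h$ is the absolute logarithmic
Weil height and $\Delta_K$ is the discriminant of $K$.

\begin{conjecture}[abc in bounded degree]\label{abc}
For all $n\in\NN$ and $\epsilon>0$ there is a constant $C$ with the
following property. If $[K:\QQ]\le n$ and $z\in K\setminus\{0,1\}$, then
$$
(1-\epsilon)h(z)\le\frac1{[K:\QQ]}\Big(\log|\Delta_K|+
\sum_{\mathfrak p}\log N\mathfrak p\Big)+C,
$$
where $\mathfrak p$ runs over the primes of $K$ at which $z$ or $1-z$ is
not a unit.
\end{conjecture}

It is enough to require this for $K=\QQ(z)$, because the right hand side
does not decrease when $K$ is enlarged. As reported in~\cite{blow}, two
proofs of Vojta's inequality for points of bounded degree were announced
in December 2026. We have not checked them, so we keep
Conjecture~\ref{abc} as an explicit hypothesis. It is used only in
Theorem~\ref{th3} and Corollary~\ref{cor}.

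\begin{theorem}\label{th3}
Assume Conjecture~\ref{abc}. Then
$(2d-2+\epsilon,\,2d/3+\epsilon)\in D_{d,1}$ for all $d\ge3$ and
$\epsilon>0$. Consequently,
$$
\Big\{(u,v):\ \frac{2d}3<v\le d,\quad
u>1+\Big(6-\frac9d\Big)(d-v)\Big\}\subset D_{d,1}.
$$
\end{theorem}

For $d=3$ this is exactly the region in Theorem~\ref{thB}.
Condition~\eqref{bdline} reads $u\ge1+2(d-v)$, so for every $d$ the slope
$6-9/d$ is within a factor $3$ of the best possible one. The proof also
gives polynomial bounds for the solutions of Thue equations.

\begin{corollary}\label{cor}
Assume Conjecture~\ref{abc}. Let $F\in\ZZ[x,y]$ be a form of degree
$d\ge3$ that is irreducible over $\QQ$. Then for all $\epsilon>0$ and all
integer pairs $(p,q)\ne(0,0)$,
$$
|F(p,q)|\gg\frac{\max\{|p|,|q|\}^{d/3-\epsilon}}{H(F)^{2d-3+\epsilon}}.
$$
\end{corollary}

For $d=3$ the exponent of $H(F)$ is $3+\epsilon$, and the number $3$ cannot
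be lowered. The bound derived from the integer abc-conjecture in
\cite[Corollary 1]{bad} has $5$ in its place.

Finally, the unconditional part of Theorem~\ref{thB} is the case $d=3$ of
a result for all odd degrees.

\begin{theorem}\label{th4}
Let $d\ge3$ be odd. Then every $(u,v)\in D_{d,1}$ satisfies
$u+dv\ge4d-2$.
\end{theorem}

This improves on~\eqref{bdline} for $v<2+1/(d-2)$. At $v=2$ it gives
$u\ge2d-2$, which is the exponent of $H(\xi)$ in Theorem~\ref{th3}.

The lower bounds for $|\xi-\alpha|$ and their corollary are proved in
Sections~\ref{sec2}--\ref{sec4}. Theorems~\ref{th1} and~\ref{th4} are
proved in Sections~\ref{sec5} and~\ref{sec6}, which do not depend on the
earlier ones. We freely use the following standard facts, see
\cite[Appendix A]{bug04} and~\cite{bg}.
\begin{itemize}
\item Liouville's inequality: $|\xi-\alpha|\gg H(\xi)^{-1}H(\alpha)^{-d}$
if $\xi$ has degree at most $d$ and $\alpha\ne\xi$ is rational.
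\item Gelfond's lemma: $H(\xi)\ll H(P)$ if $\xi$ is a root of a non-zero
$P\in\ZZ[x]$ of degree at most $d$.
\item If $\xi$ has degree $d$, then $\log H(\xi)=d\,h(\xi)+O(1)$.
\item For a fixed non-constant $f\in\overline\QQ(t)$ one has
$h(f(x))=\deg f\cdot h(x)+O_f(1)$.
\end{itemize}

\section{Relation with the Hall conjecture}\label{sec2}

Here we prove Theorem~\ref{th2}. The link with Hall's conjecture comes from
Bugeaud and Mignotte~\cite{bm} and from~\cite{bad}; we express it through
the Hessian. By convexity and Liouville's inequality, it suffices to show
that $(5/2,5/2)\in D_{3,1}$.

Let $\xi\in\AA_3$, let $\alpha=p/q$ be reduced with $q>0$, and put
$H=H(\xi)$ and $\eta=|\xi-\alpha|$. If $|\xi|>1$ and $\eta<1/2$, then
inverting both numbers preserves the heights and at most doubles $\eta$.
So we may assume that $|\xi|\le1$. We may also assume that
$\eta\le c_0H^{-2}$ for a small absolute constant $c_0>0$, since otherwise
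there is nothing to prove.

Let $P=a_3x^3+a_2x^2+a_1x+a_0$ be the minimal polynomial of $\xi$, with
other roots $\xi_2,\xi_3$. Its discriminant
$\Delta=P'(\xi)^2a_3^2(\xi_2-\xi_3)^2$ is a non-zero integer, and
$|a_3\xi_i|\le2H$. Hence $E:=|P'(\xi)|$ satisfies $H^{-1}\ll E\ll H$, and
therefore $H\eta\ll c_0E$. Between $\xi$ and $\alpha$ we have
$|P''|\ll H$. It follows that
\begin{equation}\label{taylor}
|P'(\alpha)|=E(1+O(c_0)),\qquad |P(\alpha)|\ll E\eta,\qquad
|P(\alpha)P''(\alpha)|\ll c_0E^2 .
\end{equation}
The Hessian of $P$ is
$$
\mathcal H=(P')^2-\tfrac32PP''
=(a_2^2-3a_1a_3)x^2+(a_1a_2-9a_0a_3)x+(a_1^2-3a_0a_2).
$$
Put $X=q^2\mathcal H(\alpha)$ and $m=q^3P(\alpha)$. These are integers and
$m\ne0$. For small $c_0$, the estimates~\eqref{taylor} give
$X\asymp q^2E^2$ and $|m|\ll q^3E\eta$.

The classical syzygy of a binary cubic form states that
$4X^3=Y^2+27\Delta m^2$, where $Y\in\ZZ$ is the value of the cubic
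covariant at $(p,q)$. Thus $(4X)^3-(4Y)^2=432\Delta m^2\ne0$, and
Conjecture~\ref{hall} gives
$$
qE\ll|\Delta|m^2\ll H^4q^6E^2\eta^2 .
$$
Since $E\ll H$ and $q\le H(\alpha)$, we get
$\eta^2\gg H^{-5}H(\alpha)^{-5}$. This proves Theorem~\ref{th2}.

\section{Conditional result for all degrees}\label{sec3}

We apply Conjecture~\ref{abc} to Siegel's identity, as Mason~\cite{mas} did
with his inequality for Thue equations over function fields. To reach the
exponent $2d-2$ we must bound three things together: the field
discriminant, the radical, and the common factor of the three terms. This
is done in Lemma~\ref{local}.

Let $\xi$ be algebraic of degree $d\ge3$, not necessarily real, and let
$\alpha\in\QQ$. Denote by $P$ the minimal polynomial of $\xi$ over $\ZZ$, by
$\xi_1,\dots,\xi_d$ its roots and by $L$ its splitting field. Put
$K=\QQ(\xi_1,\xi_2,\xi_3)$.

For a place $\nu$ of $L$, let $|\cdot|_\nu$ extend the usual real or
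$\ell$-adic absolute value of $\QQ$, and put
$n_\nu=[L_\nu:\QQ_\nu]/[L:\QQ]$. Set $\|x\|_\nu=\max\{1,|x|_\nu\}$ for
finite $\nu$ and $\|x\|_\nu=(1+|x|_\nu^2)^{1/2}$ for infinite $\nu$. For
distinct $x,y\in L$ define
$$
\lambda_\nu(x,y)=-\log\frac{|x-y|_\nu}{\|x\|_\nu\|y\|_\nu}\ge0,\qquad
\hat h(x)=\sum_\nu n_\nu\log\|x\|_\nu=h(x)+O(1).
$$
The fraction is the chordal distance between $x$ and $y$. By the product
formula,
\begin{equation}\label{prod}
\sum_\nu n_\nu\lambda_\nu(x,y)=\hat h(x)+\hat h(y).
\end{equation}
The number $X:=\hat h(\xi_i)$ does not depend on $i$. With
$Y:=\hat h(\alpha)$ we have
$$
X=\tfrac1d\log H(\xi)+O(1),\qquad Y=\log H(\alpha)+O(1).
$$
To each place $\nu$ we attach the following non-negative numbers, omitting
$\nu$ from the notation:
\begin{gather*}
a_i=\lambda_\nu(\xi_i,\alpha),\qquad b_{ij}=\lambda_\nu(\xi_i,\xi_j),\qquad
b_i=\sum_{1\le j\le d,\ j\ne i}b_{ij},\qquad W=\sum_{i=1}^3(a_i+b_i),\\
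t_1=a_1+b_{23},\qquad t_2=a_2+b_{13},\qquad t_3=a_3+b_{12},\qquad
\mu=\min\{t_1,t_2,t_3\}.
\end{gather*}

Siegel's identity is $A_1+A_2+A_3=0$, where
$A_1=(\alpha-\xi_1)(\xi_2-\xi_3)$ and $A_2,A_3$ are obtained by permuting
the indices cyclically. Put $z=-A_1/A_3\in K\setminus\{0,1\}$, so that
$1-z=-A_2/A_3$. We have
$$
\log|A_i|_\nu=
\log\big(\|\alpha\|_\nu\|\xi_1\|_\nu\|\xi_2\|_\nu\|\xi_3\|_\nu\big)-t_i .
$$
Hence $z$ and $1-z$ are both units at a finite place exactly when
$t_1=t_2=t_3$ there. Moreover,
\begin{equation}\label{hz}
h(z)=\sum_\nu n_\nu\log\max_i|A_i|_\nu+O(1)
=3X+Y-\sum_\nu n_\nu\mu+O(1).
\end{equation}
By~\eqref{prod}, $\sum_\nu n_\nu W=3(X+Y)+6(d-1)X$. Therefore
\begin{equation}\label{total}
\sum_\nu n_\nu(W-\mu)=6(d-1)X+2Y+h(z)+O(1).
\end{equation}
We now bound $W-\mu$ from below at every place.

\begin{lemma}\label{local}
Let $\nu$ lie above the prime $\ell$, and let $e$ be the ramification index
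over $\QQ$ of its restriction to $K$. Put $\kappa=1-1/e$ if $t_1=t_2=t_3$,
and $\kappa=1$ otherwise. Then $W-\mu\ge\kappa\log\ell$.
\end{lemma}

\noindent{\em Proof.} In this proof all logarithms are taken to base
$\ell$. Let $e_i$ be the ramification index of $\QQ_\ell(\xi_i)/\QQ_\ell$
inside $L_\nu$. We claim that
\begin{equation}\label{ram}
a_i,\,b_i\in e_i^{-1}\ZZ,\qquad b_i\ge1-1/e_i .
\end{equation}
The claim about $a_i$ is clear. Since $P$ is primitive, Gauss's lemma gives
$b_i=-\log(|P'(\xi_i)|_\nu/\|\xi_i\|_\nu^{d-2})$, which lies in
$e_i^{-1}\ZZ$.

For the inequality we may assume $|\xi_i|_\nu\le1$, because $\lambda_\nu$
is unchanged when both arguments are inverted. Let $R$ be the monic minimal
polynomial of $\xi_i$ over $\QQ_\ell$. Its roots are integral and occur
among the $\xi_j$, so $b_i\ge-\log|R'(\xi_i)|_\nu$. The different of
$\QQ_\ell(\xi_i)/\QQ_\ell$ divides $R'(\xi_i)$ and has exponent at least
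$e_i-1$. This proves~\eqref{ram}.

Write $w_i=a_i+b_i$. From~\eqref{ram} we obtain
$$
w_i=0\ \Rightarrow\ e_i=1,\qquad w_i>0\ \Rightarrow\ w_i\ge\tfrac12,\qquad
a_i>0\ \Rightarrow\ w_i\ge1 .
$$
Also $3\mu\le t_1+t_2+t_3\le W$. So if $W\ge3/2$, then $W-\mu\ge1$ and we
are done.

Suppose that $W<3/2$. Then one of $w_1,w_2,w_3$ vanishes, say $w_3$, and so
$t_1=a_1$ and $t_2=a_2$. These cannot both be positive, since then
$W\ge2$. Hence $\mu=0$, which settles the case $W\ge1$.

Finally, let $W<1$. Then $a_1=a_2=a_3=0$ and at least two of $w_1,w_2,w_3$
vanish, say $w_2=w_3=0$. It follows that $t_1=t_2=t_3=0$ and $e_2=e_3=1$.
Taking the compositum with an unramified extension does not change the
ramification index, so $e=e_1$. Thus $\kappa=1-1/e_1\le b_1=W-\mu$.
\hfill$\square$

\medskip
A prime $\mathfrak p$ of $K$ with ramification index $e$ occurs in the
different with exponent at most $e-1+\mathrm{ord}_{\mathfrak p}(e)$, see
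\cite[Appendix B]{bg}. Since $[K:\QQ]\le d^3$, the terms
$\mathrm{ord}_{\mathfrak p}(e)$ contribute $O(1)$ to $\log|\Delta_K|$.
Hence the right hand side in Conjecture~\ref{abc} is at most
$\sum_{\nu\nmid\infty}n_\nu\kappa\log\ell+O(1)$. Lemma~\ref{local} now
gives
\begin{equation}\label{fin}
\sum_{\nu\nmid\infty}n_\nu(W-\mu)\ge(1-\epsilon)h(z)-O(1).
\end{equation}

Let $\nu$ be infinite. The triangle inequality for the chordal distance
gives $\min\{a_1,a_2\}\le b_{12}+\log2$. If, say, $a_1\le a_2$, then
$\mu\le t_1\le b_{12}+b_{23}+\log2\le b_2+\log2$. The other case is
symmetric, so $W-\mu\ge a_1+a_2+a_3-\log2$.

Regard the roots as complex numbers and put
$\Lambda=\sum_{j=1}^d\lambda_\infty(\xi_j,\alpha)$, using the ordinary
absolute value. The Galois group is transitive on the roots, so
$\sum_{\nu\mid\infty}n_\nu a_i=\Lambda/d$ for each $i$. Therefore
\begin{equation}\label{inf}
\sum_{\nu\mid\infty}n_\nu(W-\mu)\ge\frac3d\Lambda-\log2 .
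\end{equation}
Combining \eqref{total}, \eqref{fin} and~\eqref{inf}, we find
$$
\frac3d\Lambda\le6(d-1)X+2Y+\epsilon h(z)+O(1).
$$
By~\eqref{hz}, $h(z)\le3X+Y+O(1)$. After renaming $\epsilon$ we arrive at
\begin{equation}\label{key}
\Lambda\le(2d-2+\epsilon)\log H(\xi)+
\Big(\frac{2d}3+\epsilon\Big)\log H(\alpha)+O(1).
\end{equation}
Since $-\log|\xi-\alpha|\le\lambda_\infty(\xi,\alpha)\le\Lambda$, this is
the first claim of Theorem~\ref{th3}. The second follows by convexity on
letting $\epsilon\to0$, because the line through $(1,d)$ and $(2d-2,2d/3)$
is $u=1+(6-9/d)(d-v)$.

\section{Application to Thue equations}\label{sec4}

To prove Corollary~\ref{cor} we may assume that $F$ is primitive and that
$p,q$ are coprime. The case $q=0$ is then trivial. For $q\ne0$ we apply
Section~\ref{sec3} to $\alpha=p/q$ and a root $\xi$ of $F(x,1)$. Let $f_d$
be the leading coefficient of $F(x,1)$. Then
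$$
|F(p,q)|=|f_d|\prod_{j=1}^d(1+|\xi_j|^2)^{1/2}\cdot(p^2+q^2)^{d/2}
\exp(-\Lambda)\asymp H(F)H(\alpha)^d\exp(-\Lambda).
$$
As $H(F)=H(\xi)$, the corollary follows from~\eqref{key}.

\section{A rescaled family of cubic irrationals}\label{sec5}

Here we prove Theorem~\ref{th1}. We start from a family over $\QQ(\sqrt5)$
with the same quality of approximation as the family over $\QQ(\sqrt2)$
in~\cite{bad}. The use of Pell equations in this context goes back to
Danilov~\cite{dan}. Our polynomials are chosen so that square factors of
their coefficients can be removed by rescaling the variable. This lowers
$H(\xi)$ and raises $H(\alpha)$ by the same factor, which is a gain exactly
when $u>v$.

Let $\phi=(1+\sqrt5)/2$ and $\psi=(1-\sqrt5)/2$. Denote by
$U_n=(\phi^n-\psi^n)/\sqrt5$ and $V_n=\phi^n+\psi^n$ the Fibonacci and
Lucas numbers. Let $n$ be odd and write $U=U_n$, $V=V_n$, so that
$5U^2-V^2=4$. Define
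\begin{align*}
P_n(x)&=Ux^2(x+5)-5V(x+1),\\
p&=5(3V^3+15UV^2+25U^2V+5U^3),\\
q&=V^3+25UV^2+75U^2V+75U^3 .
\end{align*}
Then
\begin{equation}\label{ident}
q^3P_n(p/q)=Up^2(p+5q)-5Vq^2(p+q)=80(5U^2-V^2)^5=80\cdot4^5 .
\end{equation}
Indeed, after division by $20U^{10}$ and with $t=V/U$, the middle equality
becomes the polynomial identity
\begin{multline*}
25(3t^3+15t^2+25t+5)^2(t^3+10t^2+25t+20)\\
-t(t^3+25t^2+75t+75)^2(4t^3+25t^2+50t+25)=4(5-t^2)^5 .
\end{multline*}
To check it, note that both products on the left have the odd part
$$
225t^9+37500t^7+493750t^5+937500t^3+140625t,
$$
while their even parts are, respectively,
\begin{gather*}
4500t^8+174000t^6+875000t^4+550000t^2+12500,\\
4t^{10}+4400t^8+175000t^6+870000t^4+562500t^2 .
\end{gather*}

As $n\to\infty$ we have $V/U\to\sqrt5$. Hence
$$
\frac{P_n(x)}U\to(x-\sqrt5)\big(x^2+(5+\sqrt5)x+5\big)
$$
coefficientwise, and
$$
\frac p{U^3}\to200(2+\sqrt5),\qquad \frac q{U^3}\to40\sqrt5(2+\sqrt5).
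$$
In particular $p/q\to\sqrt5$. Since $\sqrt5$ is a simple root of the limit
polynomial, $P_n$ has a real root $\theta_n\to\sqrt5$, and $|P_n'|\asymp U$
near $\sqrt5$. By~\eqref{ident} and the mean value theorem, for large odd
$n$,
\begin{equation}\label{close}
\Big|\theta_n-\frac pq\Big|\asymp U^{-10}.
\end{equation}

Next we find indices $n$ for which $U_n$ and $V_n$ have large square
factors of the same order of magnitude.

\begin{lemma}\label{squares}
There are infinitely many odd $n$ for which there exist positive integers
$a,b$ with $a^2\mid U_n$, $b^2\mid V_n$ and $a\asymp b\asymp\sqrt n$.
\end{lemma}

\noindent{\em Proof.} We use a classical divisibility property. For odd
$m\ge1$,
\begin{equation}\label{div}
k\mid\gcd(m,U_n)\ \Rightarrow\ kU_n\mid U_{mn},\qquad
l\mid\gcd(m,V_n)\ \Rightarrow\ lV_n\mid V_{mn}.
\end{equation}
It follows from the congruence
$(x^m-y^m)/(x-y)\equiv mx^{m-1}\pmod{x-y}$ in $\ZZ[\phi]$, applied to
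$(x,y)=(\phi^n,\psi^n)$ and to $(x,y)=(\phi^n,-\psi^n)$.

We construct triples $(n_j,a_j,b_j)$ of positive integers such that
\begin{equation}\label{ind}
n_j=5a_jb_j,\qquad\gcd(n_j,6)=1,\qquad a_j^2\mid U_{n_j},\qquad
b_j^2\mid V_{n_j}.
\end{equation}
Start with $(n_0,a_0,b_0)=(5,1,1)$. Given the $j$th triple, put
$k=U_{n_j}/a_j^2$ and $l=V_{n_j}/b_j^2$, and define
$$
n_{j+1}=kln_j,\qquad a_{j+1}=ka_j,\qquad b_{j+1}=lb_j .
$$
For example, $(n_1,a_1,b_1)=(275,5,11)$.

Recall that $2\mid U_s$ only if $3\mid s$, and $3\mid U_s$ only if
$4\mid s$. Since $kl$ divides $U_{n_j}V_{n_j}=U_{2n_j}$, it is coprime to
$6$. Now $a_{j+1}^2=kU_{n_j}$ and $b_{j+1}^2=lV_{n_j}$. So~\eqref{div} with
$m=kl$ shows that the new triple satisfies~\eqref{ind}. Moreover
$n_{j+1}=25U_{2n_j}/n_j>n_j$, because $U_{2n}\ge2^{n-1}$.

It remains to control $\rho_j=a_j/b_j$. We have
$$
\rho_j\rho_{j+1}=\frac{U_{n_j}}{V_{n_j}}
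=\frac{1+O(\phi^{-2n_j})}{\sqrt5}.
$$
Hence $\log\rho_{j+2}-\log\rho_j=O(\phi^{-2n_j})$. These errors are
summable, so $\rho_j\asymp1$. As $n_j=5a_jb_j$, the lemma follows.
\hfill$\square$

\medskip
Take $n,a,b$ from Lemma~\ref{squares} with $n$ large. Then
$a\asymp b\asymp(\log U)^{1/2}$. Put
$$
\xi=\frac ab\,\theta_n,\qquad\alpha=\frac{ap}{bq}.
$$
The number $\xi$ is a root of
$$
\frac a{b^2}P_n\Big(\frac{bx}a\Big)
=\frac U{a^2}\,x^2(bx+5a)-5\,\frac V{b^2}\,(bx+a)\in\ZZ[x].
$$
Together with Gelfond's lemma and~\eqref{close}, this gives
\begin{equation}\label{sizes}
H(\xi)\ll\frac Ua,\qquad H(\alpha)\ll aU^3,\qquad
|\xi-\alpha|\asymp U^{-10}.
\end{equation}
If $\xi$ had degree at most $2$, Liouville's inequality would give
$U^{-10}\gg a^{-1}U^{-7}$, which is false for large $n$. So
$\xi\in\AA_3$. Liouville's inequality in degree $3$ then gives
$H(\xi)\gg U/a^3$. Thus $H(\xi)\to\infty$ and $a^2\asymp\log H(\xi)$.

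Let $2\le v<5/2$ and $u=10-3v$. From~\eqref{sizes} we get
$$
|\xi-\alpha|\,H(\xi)^uH(\alpha)^v\ll U^{u+3v-10}a^{v-u}=a^{4v-10}
\asymp(\log H(\xi))^{2v-5}.
$$
This is~\eqref{th1eq}. The right hand side tends to zero, so
$(10-3v,v)\notin D_{3,1}$, and the same holds for every smaller value of
$u$. Theorem~\ref{th1} is proved.

The same family shows that the exponent $3$ in the cubic case of
Corollary~\ref{cor} is sharp. For the above $n$ the form $F=y^3P_n(x/y)$ is
irreducible, $q\asymp H(F)^3$, and $F(p,q)$ is constant by~\eqref{ident}.

\section{The case of odd degrees}\label{sec6}

Here we prove Theorem~\ref{th4}. Let $d\ge3$ be odd, $r=d-1$ and
$K=\QQ(\sqrt5)$. For large odd $n$ put
$$
c=\phi\,\frac{4+\sqrt5}{4-\sqrt5},\qquad w=\phi^{-n},\qquad T=w^{-1/2}.
$$
Both $c$ and $w$ have norm $-1$, and $h(w)=\log T$. Consider the rational
functions
$$
f(t)=t\,\frac{1-ct^r}{1+ct^r},\qquad g(t)=t\,\frac{1+ct^r}{1-ct^r},\qquad
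M(t)=\sqrt5\,\frac{1+t}{1-t}.
$$
The functions $f$ and $g$ have degree $d$, and near $0$ they are almost
inverse to each other:
$$
f(t)=t-2ct^d+O(t^{2d-1}),\qquad g(t)=t+2ct^d+O(t^{2d-1}),
$$
so that $f(g(t))=t+O(t^{2d-1})$. Since $f'(0)=1$, the equation
$f(\delta)=w$ has a real solution $\delta$ near $0$, and
$|\delta-g(w)|\ll w^{2d-1}$. The real numbers $\xi=M(\delta)$ and
$\alpha=M(g(w))$ therefore satisfy
\begin{equation}\label{odd}
|\xi-\alpha|\ll T^{-(4d-2)}.
\end{equation}

We first show that $\alpha$ is rational and that $\deg\xi\le d$. Let
$\sigma$ be an automorphism of $\overline\QQ$ with
$\sigma(\sqrt5)=-\sqrt5$. Then $\sigma(c)=-1/c$ and $\sigma(w)=-1/w$. As
identities on the projective line,
$$
\sigma(M(t))=M(1/\sigma(t)),\qquad \sigma(f(t))=-1/f(1/\sigma(t)).
$$
Because $r$ is even,
$$
\sigma(g(w))=-\frac1w\cdot\frac{cw^r-1}{cw^r+1}=\frac1{g(w)}.
$$
Hence $\sigma(\alpha)=\alpha$, and since $\alpha\in K$ we get
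$\alpha\in\QQ$. Next, if $f(t)=w$ then $f(1/\sigma(t))=w$. So the set
$M(f^{-1}(w))$ is stable under $\sigma$. It is clearly stable under the
automorphisms that fix $K$. It contains $\xi$ and has at most $d$
elements, so $\deg\xi\le d$.

To see that $\deg\xi=d$, it suffices to show that the polynomial
$$
R(t)=ct^d+cwt^r-t+w,
$$
which vanishes at $\delta$, is irreducible over $K$ for large $n$. The
prime $11$ splits in $K$. At $\mathfrak p=(4+\sqrt5)$ the number $c$ has
valuation $1$, and $w$ is a unit. So the Newton polygon of $R$ at
$\mathfrak p$ has vertices $(0,0)$, $(1,0)$ and $(d,1)$. Thus $R$ has an
irreducible factor of degree $d-1$ over $K_{\mathfrak p}$. If $R$ is
reducible over $K$, it must therefore have a root $t\in K$.

Let $S$ be the set of places of $K$ above $2$, $11$ and $\infty$. All
non-zero coefficients of $R$ are $S$-units, so $t$ and $y=ct^r$ are
$S$-units. The equation $R(t)=0$ reads $t(1-y)=w(1+y)$. A prime outside $S$
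that divides $1-y$ would also divide $1+y$, and hence $2$, which is
impossible. So $1-y$ is an $S$-unit as well. By the Siegel--Mahler theorem
\cite[Chapter 5]{bg}, there are only finitely many $y\in K$ such that $y$
and $1-y$ are both $S$-units. Each of them leaves finitely many values of
$t$, and so of $w=f(t)$. Hence $R$ is irreducible and $\xi\in\AA_d$ for all
large odd $n$.

Finally we compute the heights. Since $f$, $g$ and $M$ do not depend on
$n$,
\begin{align*}
\log H(\xi)&=d\,h(\delta)+O(1)=h(f(\delta))+O(1)=\log T+O(1),\\
\log H(\alpha)&=h(g(w))+O(1)=d\log T+O(1).
\end{align*}
With~\eqref{odd} this gives
$|\xi-\alpha|H(\xi)^uH(\alpha)^v\ll T^{u+dv-(4d-2)}$. The right hand side
tends to zero if $u+dv<4d-2$, and Theorem~\ref{th4} follows.

\begin{thebibliography}{99}

\bibitem{bad} D. Badziahin, Distance between cubics and rationals,
{\em Results Math.} 81 (2026), Paper No. 58; arXiv:2509.01105.

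\bibitem{bg} E. Bombieri and W. Gubler, {\em Heights in Diophantine
geometry}, Cambridge University Press, 2006.

\bibitem{bug04} Y. Bugeaud, {\em Approximation by algebraic numbers},
Cambridge University Press, 2004.

\bibitem{bug26} Y. Bugeaud, On the distance between two algebraic numbers,
arXiv:2612.21842.

\bibitem{bd} Y. Bugeaud and A. Dujella, Root separation for reducible
integer polynomials, {\em Acta Arith.} 162 (2014), 393--403.

\bibitem{bm} Y. Bugeaud and M. Mignotte, Polynomial root separation,
{\em Int. J. Number Theory} 6 (2010), 587--602.

\bibitem{chu} G. V. Chudnovsky, Cubic Thue equations $F(x,y)=1$: at most
five solutions for large discriminant and at most eight with one
exception, arXiv:2612.29186.

\bibitem{dan} L. V. Danilov, The Diophantine equation $x^3-y^2=k$ and
Hall's conjecture, {\em Math. Notes} 32 (1982), 617--618.

\bibitem{dub} A. Dubickas, Small differences between cubic and rational
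numbers, {\em Glasgow Math. J.}, to appear (cited after~\cite{bug26}).

\bibitem{elk} N. D. Elkies, Rational points near curves and small nonzero
$|x^3-y^2|$ via lattice reduction, {\em Lecture Notes in Comput. Sci.}
1838, Springer, 2000, 33--63.

\bibitem{hall} M. Hall, Jr., The Diophantine equation $x^3-y^2=k$, in
{\em Computers in Number Theory}, Academic Press, 1971, 173--198.

\bibitem{mas} R. C. Mason, {\em Diophantine equations over function
fields}, Cambridge University Press, 1984.

\bibitem{oai} OpenAI, The abc conjecture, preprint, December 2026,
github.com/openai/math.

\bibitem{voj} P. Vojta, A more general $abc$ conjecture, {\em Int. Math.
Res. Not.} 1998, no. 21, 1103--1116.

\bibitem{blow} {\em A classical proof of Vojta's conjecture for blowups of
abelian surfaces and Silverman's GCD conjecture for elliptic divisibility
sequences}, preprint, arXiv:2612.27652.

\end{thebibliography}
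\end{document}
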